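\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Phase transition and uniqueness for Ising models\\ with decaying magnetic fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the nearest neighbor Ising ferromagnet on $\Z^d$, $d\ge2$, in the field $h^*|x|^{-\alpha}$. Bissacot, Cassandro, Cioletti and Presutti showed that at low temperatures it has a phase transition if $\alpha>1$ and a single DLR state if $\alpha<1$. We give a short proof of both statements. The uniqueness argument uses no contours, holds at every temperature, and also covers $\alpha=1$ with $h^*$ large.
\end{abstract}

\section{Introduction}

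A constant magnetic field, however weak, removes the phase transition of the Ising model. If the field tends to zero at infinity, the outcome depends on how fast it does so. We consider the hamiltonian
\begin{equation}\label{ham}
H^w_\La(\s)=-J\sum_{\{x,y\}\in E_\La}\s(x)\s(y)-\sum_{x\in\La}h(x)\s(x).
\end{equation}
Here $\La\subset\Z^d$ is finite, $d\ge2$, $J>0$, and $E_\La$ is the set of nearest neighbor bonds with at least one endpoint in $\La$. The spins $\s(x)=\pm1$ agree with the boundary condition $w$ outside $\La$. The field $h$ is always non negative, the main example being
\begin{equation}\label{field}
h(0)=h^*,\qquad h(x)=\frac{h^*}{|x|^{\alpha}}\quad(x\neq0),\qquad \alpha,h^*>0,
\end{equation}
where $|x|=|x_1|+\dots+|x_d|$.

Bissacot, Cassandro, Cioletti and Presutti \cite{BCCP} proved that, for large $\beta$, the model with field \eqref{field} has a phase transition when $\alpha>1$ and a unique DLR measure when $\alpha<1$. Their uniqueness proof uses restricted ensembles, two classes of contours and a multiscale iteration taken from \cite{BMPZ}. Cioletti and Vila \cite{CV} extended uniqueness to all temperatures by combining that result with a random cluster analysis. A direct argument for all $\beta$ was noted as missing in \cite{BEEKR}.

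We prove the phase transition in Theorem \ref{thm:pt}, by a Peierls estimate at a site far from the origin. We prove uniqueness for all $\beta$ in Theorem \ref{thm:un}. The main step is to reverse the spins of the Edwards--Sokal cluster attached to a minus boundary. This shows that the mean total field on the part of the cluster inside a region is at most $J$ times the mean number of bonds joining the region to the rest of the cluster. A linear recursion then shows that minus boundary conditions are no worse than free ones, and the GHS inequality compares free with plus.

The idea of following the cluster of the boundary through successive shells, and playing the field against its surface, comes from \cite{BCCP,BMPZ}, where clusters of minus spins are used in \cite{BCCP}. The other close precedent is Ott's proof of weak mixing in a constant field \cite{O}, which also treats the two boundary conditions separately, the minus one by random clusters. No result of these papers is used below.

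We write $\mu^+_\La,\mu^-_\La,\mu^0_\La$ for the Gibbs measures at inverse temperature $\beta$ with plus, minus and free boundary conditions. The last is obtained by deleting from \eqref{ham} the bonds which leave $\La$. The corresponding means of $\s(z)$ are $m^+_\La(z),m^-_\La(z),m^0_\La(z)$. We use three classical facts, for which see \cite{FV} and \cite{GHS}.

\begin{itemize}
\item[(FKG)] As $\La\uparrow\Z^d$, the measures $\mu^\pm_\La$ converge weakly to DLR measures $\mu^\pm$, with means $m^\pm(z)$, and $m^+(z)\le m^+_\La(z)$. Every DLR measure lies stochastically between $\mu^-$ and $\mu^+$. Consequently there is a unique DLR measure if and only if $m^+(z)=m^-(z)$ for all $z$.
\item[(GKS)] In a finite Ising system with non negative pair couplings and fields, the mean of a spin is non negative, and is non decreasing in each coupling and each field.
\item[(GHS)] In such a system, all second derivatives of this mean with respect to the fields, mixed ones included, are non positive.
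\end{itemize}

\section{Existence of phase transitions}

The result of this section applies to \eqref{field} for every $\alpha>1$ and $h^*>0$, and for $\alpha=1$ if $h^*<dJ/12$.

\begin{theorem}\label{thm:pt}
Let $h\ge0$ satisfy $\limsup_{|x|\to\infty}|x|h(x)<dJ/12$. There is $\beta_0$, depending only on $d$ and $J$, such that for $\beta\ge\beta_0$ the weak limits $\mu^+$ and $\mu^-$ are distinct DLR measures.
\end{theorem}

\begin{definition}
For finite $A\subset\Z^d$ put $h(A)=\sum_{x\in A}h(x)$, and let $\partial A$ be the set of bonds with exactly one endpoint in $A$. Put $B_n=\{x:|x|\le n\}$ and $S_n=\{x:|x|=n\}$.
\end{definition}

We need the two geometric inputs of the usual Peierls argument. The first is the isoperimetric inequality, a consequence of \cite{LW}:
\begin{equation}\label{iso}
2d\,|\Delta|^{\frac{d-1}{d}}\le|\partial\Delta|\qquad\text{for finite }\Delta\subset\Z^d.
\end{equation}
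The second is the contour count, see \cite{LM}: for some $K=K(d)$, at most $K^n$ finite connected sets $\Delta$ with connected complement contain a given site and have $|\partial\Delta|=n$.

\begin{lemma}\label{lem:far}
Under the hypothesis of Theorem \ref{thm:pt} there is a site $z$ such that $2h(\Delta)\le J|\partial\Delta|$ for every finite connected set $\Delta\ni z$.
\end{lemma}

\begin{proof}
Choose $r$ so that $h(x)\le dJ/(12|x|)$ for $|x|>r$. List the sites $x_1,x_2,\dots$ of $\Delta\setminus B_r$ in order of non decreasing norm. Then $k\le|B_{|x_k|}|\le(3|x_k|)^d$, so by \eqref{iso}
\[
h(\Delta\setminus B_r)\le\frac{dJ}{4}\sum_{k=1}^{|\Delta|}k^{-1/d}
\le\frac{dJ}{2}|\Delta|^{\frac{d-1}{d}}\le\frac J4|\partial\Delta|.
\]
If $\Delta$ meets $B_r$, then $|\Delta|\ge|z|-r$. For $|z|$ large enough, \eqref{iso} then gives $h(B_r)\le\frac J4|\partial\Delta|$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pt}]
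Take $z$ from Lemma \ref{lem:far} and $L\ge|z|$, and put minus spins outside $B_L$. If $\s(z)=1$, let $\Delta$ be the connected component of plus spins containing $z$, with its holes filled. Then $\Delta\subset B_L$, both $\Delta$ and its complement are connected, and every bond of $\partial\Delta$ has a plus spin inside and a minus spin outside.

For a given $\Delta$, reversing all its spins is injective and lowers the energy of such a configuration by at least $2J|\partial\Delta|-2h(\Delta)\ge J|\partial\Delta|$. Hence, if $Ke^{-\beta J}\le1/4$,
\[
\mu^-_{B_L}[\s(z)=1]\le\sum_{n\ge1}K^ne^{-\beta Jn}\le\frac13 .
\]
Thus $m^-(z)\le-1/3$, whereas $m^+(z)\ge0$ by (GKS).
\end{proof}

\section{The cluster of the minus boundary}

The rest of the paper is devoted to the following theorem. It applies to \eqref{field} for every $\alpha<1$ and $h^*>0$, and for $\alpha=1$ if $h^*>d(d-1)J$.

\begin{theorem}\label{thm:un}
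Let $h\ge0$ satisfy $\liminf_{|x|\to\infty}|x|h(x)>d(d-1)J$. Then for every $\beta>0$ there is exactly one DLR measure.
\end{theorem}

This section contains the main estimate, which holds for every $h\ge0$. The theorem is deduced from it in Section \ref{sec:un}.

Fix a finite $\La$ and set $\s=-1$ on $\La^c$. Following Edwards and Sokal \cite{ES}, give each bond $e\in E_\La$ a state $\omega(e)$, open or closed, and let $\mathbb P$ be the law of $(\s,\omega)$ with weights
\begin{equation}\label{ES}
\prod_{x\in\La}e^{\beta h(x)\s(x)}\prod_{e=\{x,y\}\in E_\La}
\Big((1-p)\,\mathbf 1_{e\text{ closed}}+p\,\mathbf 1_{e\text{ open}}\,\mathbf 1_{\s(x)=\s(y)}\Big),
\end{equation}
where $p=1-e^{-2\beta J}$. The two states of a bond contribute in total $e^{\beta J(\s(x)\s(y)-1)}$, so $\s$ has law $\mu^-_\La$.

\begin{definition}
The boundary cluster $\mathcal C$ consists of $\La^c$ and all sites joined to $\La^c$ by an open path. We put $\theta(x)=\mathbb P[x\in\mathcal C]$. For $A\subset\La$, the set $\mathcal C_A\subset\mathcal C\setminus A$ is defined in the same way, using only paths which do not visit $A$.
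\end{definition}

We first describe the effect of conditioning on $\mathcal C_A$. Let $D$ be a possible value of $\mathcal C_A$ and put $U=\Z^d\setminus D$, so that $A\subset U\subset\La$. Let $M$ be the set of bonds between $A$ and $D$, and let $F$ consist of $M$ and the bonds with both endpoints in $U$.

The event $\{\mathcal C_A=D\}$ says that every site of $D\cap\La$ is joined to $\La^c$ by an open path within $D$, and that all bonds between $D$ and $U\setminus A$ are closed. It involves no bond of $F$, and it forces $\s=-1$ on $D$. On this event the factors of \eqref{ES} belonging to bonds outside $F$ do not depend on the spins in $U$. Therefore:
\begin{itemize}
\item[$(*)$] Given $\mathcal C_A=D$, the spins in $U$ and the bonds in $F$ have weights \eqref{ES}, with the products restricted to $U$ and $F$ and with $\s=-1$ on $D$.
\end{itemize}
For $A=\emptyset$ the set $M$ is empty. So, given $\mathcal C$, the spins outside $\mathcal C$ have the free Gibbs measure $\mu^0_{\Z^d\setminus\mathcal C}$.

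\begin{lemma}\label{lem:key}
For every $A\subset\La$,
\begin{equation}\label{key}
\sum_{x\in A}h(x)\theta(x)\le J\sum_{\substack{x\in A,\ y\notin A\\|x-y|=1}}\theta(y).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\mathcal C_A=D$. Let $W^-$ be the weights in $(*)$, let $W^+$ be the same weights with $\s=+1$ on $D$, and let $Z^\pm$ be their totals. After summing over $\omega$, the terms of $Z^+$ and $Z^-$ with the same spins in $U$ differ only through the bonds of $M$, each by a factor at most $e^{2\beta J}$. Hence $Z^+\le e^{2\beta J|M|}Z^-$.

Let $R=R(\omega)$ be the set of sites of $U$ joined to $D$ by an open path in $F$. For fixed $\omega$, the weight $W^\pm$ is positive exactly when the spins equal $\pm1$ on $R$ and are constant on each of the other open clusters in $U$. Reversing the spins in $R$ is therefore a bijection from the support of $W^-$ onto that of $W^+$. It preserves the bond factors and multiplies the field factor by $e^{2\beta h(R)}$. Thus
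\[
\mathbb E\big[e^{2\beta h(R)}\,\big|\,\mathcal C_A=D\big]=\frac{Z^+}{Z^-}\le e^{2\beta J|M|},
\]
and Jensen's inequality gives $\mathbb E[h(R)\mid\mathcal C_A=D]\le J|M|$.

An open path from $A$ to $\La^c$ uses only bonds of $F$ until it first reaches $D$. So $A\cap\mathcal C\subset R$, and $h(A\cap\mathcal C)\le h(R)$. Also, $|M|$ is at most the number of bonds between $A$ and $\mathcal C\setminus A$. Averaging over $D$ gives \eqref{key}.
\end{proof}

\section{Uniqueness at all temperatures}\label{sec:un}

Assume the hypothesis of Theorem \ref{thm:un}, fix $\beta>0$ and a site $z$, and put $h_n=\min_{x\in S_n}h(x)$. There are $\kappa>d-1$ and $n_0>|z|$ such that
\begin{equation}\label{kappa}
h_n\ge\frac{\kappa\,dJ}{n}\qquad\text{for all }n\ge n_0.
\end{equation}
We compare both $m^-(z)$ and $m^+(z)$ with the free magnetization in $B_N$.

\begin{lemma}\label{lem:minus}
For every $N\ge n_0$ we have $m^-(z)\ge m^0_{B_N}(z)$.
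\end{lemma}

\begin{proof}
Take $\La=B_L$ with $L>N$, and put
\[
V_n=\sum_{x\in B_n}h(x)\theta(x),\qquad T_n=\sum_{x\in S_n}\theta(x).
\]
A site of $S_{n+1}$ has at most $d$ neighbors in $B_n$, so \eqref{key} with $A=B_n$ gives $V_n\le dJ\,T_{n+1}$ for $n\le L$. By \eqref{kappa},
\[
V_{n+1}\ge V_n+h_{n+1}T_{n+1}\ge\Big(1+\frac{\kappa}{n+1}\Big)V_n,\qquad N\le n<L.
\]
Since $V_L\le dJ|S_{L+1}|$, we obtain
\[
V_N\le dJ\,|S_{L+1}|\prod_{n=N+1}^{L}\Big(1+\frac\kappa n\Big)^{-1}\le c\,L^{d-1-\kappa},
\]
with $c$ independent of $L$. If $\mathcal C$ meets $B_N$, it meets $S_N$. Hence
\[
\varepsilon_L:=\mathbb P[\mathcal C\cap B_N\ne\emptyset]\le T_N\le V_N/h_N\longrightarrow0\qquad(L\to\infty).
\]
If $\mathcal C$ misses $B_N$, then by $(*)$ the mean of $\s(z)$ given $\mathcal C$ is $m^0_{\Z^d\setminus\mathcal C}(z)$, which is at least $m^0_{B_N}(z)$ by (GKS). Therefore $m^-_{B_L}(z)\ge m^0_{B_N}(z)-2\varepsilon_L$, and we let $L\to\infty$.
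\end{proof}

\begin{lemma}\label{lem:plus}
For every $N\ge n_0$ we have $\big(m^+(z)-m^0_{B_N}(z)\big)\sum_{n=n_0}^Nh_n\le2dJ$.
\end{lemma}

\begin{proof}
Let $f(g)$ be the mean of $\s(z)$ in $B_N$ with free boundary conditions and field $g\ge0$, so that $f(h)=m^0_{B_N}(z)$ and $f(0)=0$. Let $\chi(x)\ge0$ be the derivative of $f$ with respect to $g(x)$ at $g=h$. By (GHS), $t\mapsto f(g+tb)$ is concave on $[0,\infty)$ whenever $g,b\ge0$. Applied to $t\mapsto f(th)$, this gives the classical bound
\begin{equation}\label{chi}
\sum_{x\in B_N}h(x)\chi(x)\le f(h)-f(0)\le1.
\end{equation}
Let $n_0\le n\le N$. The plus boundary condition for $B_n$ amounts to an extra field on $S_n$, of strength at most $2dJ$. Using (FKG), (GKS) and concavity, in this order,
\[
m^+(z)\le m^+_{B_n}(z)\le f(h+2dJ\,\mathbf 1_{S_n})\le f(h)+2dJ\sum_{x\in S_n}\chi(x).
\]
Subtract $f(h)$, multiply by $h_n$, sum over $n$ and apply \eqref{chi}.
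\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:un}]
By Lemmas \ref{lem:minus} and \ref{lem:plus},
\[
0\le m^+(z)-m^-(z)\le2dJ\Big(\sum_{n=n_0}^Nh_n\Big)^{-1}.
\]
By \eqref{kappa} the right hand side vanishes as $N\to\infty$. Since $z$ was arbitrary, (FKG) gives uniqueness.
\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:pt} and \ref{thm:un} contain the result of \cite{BCCP} and its extension to all temperatures in \cite{CV}. They do not require the field to be radial or monotone. Contours disappear from the uniqueness proof because reversing an Edwards--Sokal cluster is a bijection, so that no sum over its possible shapes is needed.

For $\alpha=1$ and $h^*$ large, a case left open in \cite{BCCP}, Theorem \ref{thm:un} gives uniqueness at every temperature. The range $dJ/12\le h^*\le d(d-1)J$ is not decided by these two theorems, and we do not claim that either constant is optimal.

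\end{document}
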